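\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\parskip \medskipamount

\newtheorem*{theorem}{Theorem}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rt}{\rho^{(2)}_{\mathrm{tr}}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of number rigidity for superhomogeneous point fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghosh and Lebowitz proved that a superhomogeneous point process on $\R^d$, translation invariant or periodic, is number rigid if its truncated pair correlation function is $O((1+|x-y|)^{-2})$ in $d=1$, or $O((1+|x-y|)^{-4-\eps})$ in $d=2$. We deduce both cases from one pointwise inequality for the truncated logarithm. The proof needs no Fourier analysis, Taylor expansion or splitting into regions. It also gives the form of the theorem in which a sum rule replaces invariance and superhomogeneity, and it expresses the number of particles in a bounded set explicitly in terms of the particles outside.
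\end{abstract}

\section{Introduction}

A point process $\Pi$ on $\R^d$ is a random, locally finite configuration of particles. Let $N_\Lambda$ be the number of particles in a bounded Borel set $\Lambda$, and suppose that we observe the configuration in $\Lambda^c$. If $\Pi$ is a Poisson process, the observation is independent of $N_\Lambda$. At the other extreme, $\Pi$ is called \emph{number rigid} if, for every such $\Lambda$, the variable $N_\Lambda$ is almost surely equal to a measurable function of the observation. Its conditional law is then a point mass.

Behaviour of this kind was found by Aizenman and Martin \cite{AM} in one dimensional Coulomb systems, by Ghosh and Peres \cite{GP} in the Ginibre ensemble, and by Ghosh \cite{G} in the sine process. Ghosh and Lebowitz \cite{GL} gave a general criterion. It involves only the one particle density $\rho_1$, assumed locally integrable, and the truncated pair correlation function $\rt(x,y)=\rho_2(x,y)-\rho_1(x)\rho_1(y)$. Below, \emph{periodic} means invariant in law under a full rank lattice of translations, so that translation invariant processes are included.

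\begin{theorem}[Ghosh and Lebowitz]
Let $d\in\{1,2\}$, and suppose that for some $C,\eps>0$,
\begin{equation}\label{decay}
|\rt(x,y)|\le k(y-x),\qquad
k(z)=\begin{cases} C(1+|z|)^{-2}, & d=1,\\ C(1+|z|)^{-4-\eps}, & d=2.\end{cases}
\end{equation}
Then $\Pi$ is number rigid under either of the following conditions.
\begin{enumerate}
\item[(i)] $\Pi$ is periodic and superhomogeneous: $\Var N_{t\Omega}=o(t^d)$ as $t\to\infty$, for some nonempty bounded open set $\Omega$.
\item[(ii)] The sum rule $\rho_1(x)+\int\rt(x,y)\dd y=0$ holds for almost every $x$.
\end{enumerate}
\end{theorem}

Condition (i) is the one in the preprint of \cite{GL}, and (ii) is the one in the journal version. Ergodicity is not needed.

There are two established approaches. The first, going back to \cite{GP,G}, looks for a linear statistic of small variance whose test function equals $1$ on $\Lambda$. For $d=2$, the preprint of \cite{GL} takes from \cite{GP} a smooth function of small Dirichlet energy, dilates it, and estimates the terms of a Taylor expansion and the contribution of distant pairs. For $d=1$ it refers to a different argument in \cite{G}.

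The second approach is spectral, and requires stationarity. Bufetov, Dabrowski and Qiu \cite{BuDQ} treat $d=1$ by applying Kolmogorov's interpolation criterion to the numbers of particles in consecutive intervals. Lachi\`eze-Rey \cite{LR} obtains the translation invariant case in both dimensions from a criterion proved with the Paley--Wiener--Schwartz theorem.

In this note we follow the first approach, with a truncated logarithm as test function. This choice is classical: it is the extremal function for the capacity of a planar annulus, and similar profiles appear in proofs of the Mermin--Wagner theorem \cite[Chapter 9]{FV}. The closest earlier work is that of Bufetov \cite{Bu}. He used a logarithmic cutoff for determinantal processes on the line, and estimated the variance separately on three regions. Berezin \cite{Be} has recently made a one-sided version of that computation.

The simplification here is inequality \eqref{key}. It bounds an increment of the test function in terms of only the point nearer the origin and the displacement, and it holds for near and distant pairs alike. The variance is then bounded by one explicit integral, in either dimension. No result of the papers above is assumed in the proof.

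\section{Superhomogeneous systems and the sum rule}

In this section we show that (i) implies (ii), and recall the resulting formula for the variance. Of \eqref{decay} we use only that $k$ is integrable.

For a bounded measurable function $f$ of bounded support, write $\Pi(f)=\sum_{x\in\Pi}f(x)$. By the definition of the correlation functions,
\begin{equation}\label{cov}
\Cov(\Pi(f),\Pi(g))=\int f g\,\rho_1\dd x+\iint f(x)g(y)\,\rt(x,y)\dd x\dd y .
\end{equation}

Assume (i), and let $s(x)=\rho_1(x)+\int\rt(x,y)\dd y$, a periodic function. For translation invariant processes $s$ is constant, and its vanishing is standard \cite{MY,GL}. To cover the periodic case as well, apply \eqref{cov} to $f_t=\sgn(s)\mathbf 1_{t\Omega}$ and $\mathbf 1_{t\Omega}$:
\[
\int_{t\Omega}|s|\dd x=\Cov(\Pi(f_t),N_{t\Omega})+\int_{t\Omega}\int_{(t\Omega)^c}f_t(x)\,\rt(x,y)\dd y\dd x .
\]
By \eqref{cov} and the periodicity of $\rho_1$, we have $\Var\Pi(f_t)\le\int_{t\Omega}(\rho_1+\|k\|_1)\dd x=O(t^d)$. So the covariance is $o(t^d)$, by (i) and the Cauchy--Schwarz inequality. The last term has modulus at most
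\[
t^d\int k(z)\,\bigl|\Omega\setminus(\Omega-z/t)\bigr|\dd z,
\]
which is $o(t^d)$ by dominated convergence. Thus $\int_{t\Omega}|s|\dd x=o(t^d)$. For large $t$, the set $t\Omega$ contains at least $ct^d$ disjoint period cells, with $c>0$. Hence $s=0$ almost everywhere, which is (ii).

\textbf{Linear statistics}

From now on we assume (ii). Take $g=f$ in \eqref{cov}, substitute $\rho_1(x)=-\int\rt(x,y)\dd y$, and use the symmetry of $\rt$. As in \cite{GL}, this gives
\[
\Var\Pi(f)=-\frac12\iint (f(x)-f(y))^2\,\rt(x,y)\dd x\dd y .
\]
All these integrals converge absolutely. The integrand is symmetric, so we may take $x$ to be the point nearer the origin and drop the factor $\frac12$:
\begin{equation}\label{var}
\Var\Pi(f)\le\iint_{|x|\le|y|}(f(x)-f(y))^2\,k(y-x)\dd x\dd y .
\end{equation}

\section{Variance of the logarithmic statistic in $d=1,2$}

Fix $r\ge1$ with $\Lambda\subset\{|x|\le r\}$. For $L>0$ put
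\[
R=re^{L},\qquad m(x)=\max(r,|x|),\qquad \ph(x)=\bigl(\log R-\log m(x)\bigr)_+ .
\]
Then $\ph=L$ on $\Lambda$, and $\ph(x)=0$ for $|x|\ge R$. The map $u\mapsto u_+$ is nondecreasing and $1$-Lipschitz, and $m(y)\le m(x)+|y-x|$. Hence, whenever $|x|\le|y|$,
\begin{equation}\label{key}
0\le\ph(x)-\ph(y)\le\log\frac{m(y)}{m(x)}\le\log\Bigl(1+\frac{|y-x|}{m(x)}\Bigr).
\end{equation}

The two decay rates in \eqref{decay} have the same consequence: there is $A<\infty$ such that
\begin{equation}\label{scale}
\int_{\R^d}\log^2\Bigl(1+\frac{|z|}{a}\Bigr)k(z)\dd z\le\frac{A}{a^d}\qquad\text{for all }a>0 .
\end{equation}
For $d=1$, use $k(z)\le Cz^{-2}$ and substitute $z=au$, to get $A=C\int_\R u^{-2}\log^2(1+|u|)\dd u$. For $d=2$, use $\log(1+u)\le u$, to get $A=\int|z|^2k(z)\dd z$.

Now take $f=\ph$ in \eqref{var}. The integrand vanishes unless $|x|<R$. Insert \eqref{key}, and integrate over all $y$ using \eqref{scale} with $a=m(x)$:
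\begin{equation}\label{main}
\Var\Pi(\ph)\le A\int_{|x|<R}\frac{\mathrm{d}x}{m(x)^d}=Av_d\,(1+dL),
\end{equation}
where $v_1=2$ and $v_2=\pi$.

\textbf{Recovering the number of particles}

The random variable
\[
F_L=\frac1L\Bigl(\E\,\Pi(\ph)-\sum_{x\in\Pi\cap\Lambda^c}\ph(x)\Bigr)
\]
depends only on the configuration in $\Lambda^c$. Since $\ph=L$ on $\Lambda$, we have $N_\Lambda-F_L=(\Pi(\ph)-\E\,\Pi(\ph))/L$. So \eqref{main} gives
\[
\E\,(N_\Lambda-F_L)^2\le \frac{Av_d\,(1+dL)}{L^2}.
\]
The right side is summable along $L=n^2$. Therefore $N_\Lambda=\lim_{n\to\infty}F_{n^2}$ almost surely, and the theorem is proved. \qed

\begin{remark}
Let $B_t=\{|x|\le t\}$. Since $\ph=\int_r^R\mathbf 1_{B_t}\dd t/t$,
\[
F_L=\frac1L\int_r^R\bigl(\E N_{B_t}-N_{B_t\setminus\Lambda}\bigr)\frac{\mathrm{d}t}{t}.
\]
Thus one finds $N_\Lambda$ by recording how far the visible count in each ball falls short of the expected total, and averaging these deficits on a logarithmic scale.
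\end{remark}

\begin{remark}
In $d=2$, one more logarithm allows $\eps=0$. In that case, splitting at $|z|=a$ bounds the integral in \eqref{scale} by $A'a^{-2}\log a$ for $a\ge e$. Take $r\ge e$ and $\psi=(\log\log R-\log\log m)_+$, which equals $L'=\log\log R-\log\log r$ on $\Lambda$. By concavity of the logarithm, $\psi$ satisfies \eqref{key} with the upper bounds divided by $\log m(x)$. Hence
\[
\Var\Pi(\psi)\le A'\int_{|x|<R}\frac{\mathrm{d}x}{m(x)^2\log m(x)}\le A'\pi(1+2L'),
\]
and rigidity follows as before. For translation invariant processes, this endpoint also follows from the criterion of \cite{LR}.
\end{remark}

\section{Dimensions $d\ge3$}

The argument shows where the dimension matters. In any dimension, a finite second moment of $k$ gives \eqref{scale} with $a^{-2}$ in place of $a^{-d}$, and faster decay of a nonzero $k$ cannot improve this power. For $d\ge3$ the bound on the variance is then of order $R^{d-2}$, far larger than $L^2$.

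The theorem itself fails there, as noted in \cite{GL}. Displace the points of $\Z^d$ by i.i.d.\ centred isotropic Gaussian vectors with density $h$. The resulting periodic process has $\rt(x,y)=-\sum_{z\in\Z^d}h(x-z)h(y-z)$, so it is superhomogeneous and its correlations have Gaussian decay. Peres and Sly \cite{PS} proved that for $d\ge3$ it is not number rigid once the variance of the displacements is large enough.

\section{Concluding remarks}

The proof also gives the extension to processes on $\Z$ and $\Z^2$ anticipated in \cite{GL}. Replace integrals over space by sums, and take $\Omega$ to be a ball or a cube. For $d=1$, the function $u^{-1}\log(1+u)$ is decreasing on $(0,\infty)$, so the sum $\sum_{z\ne0}z^{-2}\log^2(1+|z|/a)$ is at most the corresponding integral, and \eqref{scale} still holds. The last step of \eqref{main} becomes $\sum_{|x|<R}m(x)^{-d}=O(1+L)$. The other steps are unchanged.

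Nor is it essential that the domains in (i) are dilates of one set. Section 2 uses two properties of these domains $D$. The numbers of period cells that meet $D$ and that lie in $D$ are both of order $|D|$, and $|D\setminus(D-z)|=o(|D|)$ for each fixed $z$. Every van Hove sequence has these properties.

\end{document}
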